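\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{question}[definition]{Question}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[definition]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sbs}{\smallsetminus}

\begin{document}

\begin{abstract}
Caicedo, Chartier and Pach asked for which $n$ the positive integers have an $n$-coloring in which every set $\{a,2a,\dots,na\}$ contains each color once. The known values of $n$ form a set of density zero, and Wang and Wang recently showed that $n=205$ is impossible. We study the same question with $r\le n$ colors, asking that they be shared as evenly as possible in each of these sets.

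We show that for every large $n$ and every $r\le n/(400\log^2 n)$ there is an $r$-coloring in which the frequencies of the colors in each set differ by at most 1, and that it can be taken to be multiplicative. No arithmetic condition on $n$ or $r$ is needed. The same holds for all $r\le n$ such that $r+1$ is prime. For all remaining $r\le n$ we obtain frequencies that differ by at most 2. We also give, for every large $n$, an $n$-coloring in which each set misses at most $n^{20/39+\varepsilon}$ colors. The determination of the $n$ for which no color need be missed remains open.
\end{abstract}

\title{Balanced colorings of $a,2a,\dots,na$ for every large $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Satisfactory coloring, multiplicative coloring, balanced coloring, smooth numbers}
\subjclass[2020]{Primary 11B75; Secondary 05C15, 11K38, 11N05.}

\maketitle
\tableofcontents

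\section{Introduction}

\subsection{An example with four colors} \label{subsec:example}

Write $[n]=\{1,\dots,n\}$ and $a\cdot[n]=\{a,2a,\dots,na\}$. Suppose we want to color the positive integers with four colors so that in each set $a\cdot[11]$ every color appears two or three times. Write a number as $5^eb$ with $5\nmid b$, and give it the color $(-1)^eb\bmod 5$. The members of $[11]$ are then distributed as follows.
\begin{center}
\begin{tabular}{c||ccc}
color 1&1&6&11\\ \hline
color 2&2&7&\\ \hline
color 3&3&8&10\\ \hline
color 4&4&5&9
\end{tabular}
\end{center}
Multiplication by $a$ only permutes the colors, so the table settles the matter for all $a$ at once. The construction depends on the number of colors being one less than a prime. Our aim is to do without such coincidences.

\subsection{The general question}

\begin{definition}
Let $c$ be a coloring of $\Z^+$ with $r$ colors. Its \emph{$n$-imbalance} is the least $d$ such that, for every $a\in\Z^+$, the numbers of times that any two colors appear in $a\cdot[n]$ differ by at most $d$. We say that $c$ is \emph{$n$-balanced} if its $n$-imbalance is at most 1.

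We say that $c$ is \emph{multiplicative} if its colors form an abelian group and $c(ab)=c(a)+c(b)$ for all $a,b$.
\end{definition}

Thus in an $n$-balanced coloring each color appears $\lfloor n/r\rfloor$ or $\lceil n/r\rceil$ times in each $a\cdot[n]$. For $r=n$ these are the \emph{$n$-satisfactory} colorings of Caicedo, Chartier and Pach \cite{CCP}. Pach and P\'alv\"olgyi asked whether those exist for all $n$, which is the diagonal case of the following.

\begin{question} \label{q:main}
For which $r\le n$ is there an $n$-balanced coloring with $r$ colors? When there is none, how small can the $n$-imbalance be?
\end{question}

Merging the colors of an $n$-satisfactory coloring into groups of nearly equal sizes gives an $n$-balanced coloring with any smaller number of colors. So the diagonal case is the strongest one.

\subsection{Earlier work}

The positive results on the diagonal are collected in the main theorem of \cite{CCP}. They build on work of Galovich and Stein \cite{GS} and Forcade and Pollington \cite{FP}; see also \cite{BM,BDG}.

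\begin{theorem}[\cite{CCP}] \label{thm:ccp}
There is an $n$-satisfactory coloring whenever some abelian group $G$ admits a bijection $h\colon[n]\to G$ with $h(ab)=h(a)+h(b)$ for $ab\le n$. This happens if $n+1$ or $2n+1$ is prime, if $n=p^2-p$ with $p$ prime, if $n<195$, and if $1^k,\dots,n^k$ are distinct modulo a prime $kn+1$.
\end{theorem}

The values of $n$ known to satisfy this hypothesis have density zero, and some hypothesis is necessary. Wang and Wang \cite{WW} gave a computer-assisted proof that there is no 205-satisfactory coloring. They also ruled out $n=211$, by combining Szegedy's theorem on tiles of prime size \cite{Sz} with the computations of \cite{BM}.

For general $n$, the closest earlier result is that of Bosek and Grytczuk \cite{BG}, who found an $n$-balanced coloring with $r=2$ colors for every $n$. They start from a modified character modulo 3 studied in \cite{BCC}, and correct its error by recoloring primes in $(n/2,n]$. We know of no earlier treatment of larger $r$ that is valid for all large $n$.

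\subsection{Organization of this paper}

Our main result replaces the arithmetic hypotheses of theorem \ref{thm:ccp} with a condition of size. Logarithms are natural.

\begin{theorem} \label{thm:main}
There is an $n_0$ such that the following hold whenever $n\ge n_0$ and $1\le r\le n$.
\begin{enumerate}
\item If $r\le n/(400\log^2n)$, there is an $n$-balanced multiplicative coloring with values in $\Z/r\Z$.
\item The same is true, with no restriction on the size of $r$, if $r+1$ is prime.
\item In all cases there is an $r$-coloring whose $n$-imbalance is at most 2.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) See theorem \ref{thm:balanced}.

(2) If $n<(r+1)^2$, see proposition \ref{prop:prime}. Otherwise $r<\sqrt n$, and (1) applies.

(3) See theorem \ref{thm:two}.
\end{proof}

Item (1) says in particular that for every $r\ge2$ and $k\ge C\log^2r$, where $C$ is an absolute constant, there is an $r$-coloring in which each color appears exactly $k$ times in every $a\cdot[kr]$. Theorem \ref{thm:ccp} is the statement for $k=1$ and special $r$. Item (2) extends the first case of that theorem from $n=r$ to all large $n\ge r$, and corollary \ref{cor:residues} extends its last case. By \cite{WW}, the constant 2 in item (3) is needed for $r=n=205$.

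With exactly $n$ colors, we can also ask how many of them must be missed. The coloring by residues modulo the largest prime below $n$ misses $O(n^{0.525})$, by the theorem of Baker, Harman and Pintz \cite{BHP}. Composite moduli do better.

\begin{theorem} \label{thm:missing}
For every $\varepsilon>0$ and all large $n$, there is an $n$-coloring in which every set $a\cdot[n]$ contains at least $n-n^{20/39+\varepsilon}$ different colors.
\end{theorem}

\begin{proof}
See \S\,\ref{subsec:missing}.
\end{proof}

These results fall short of a solution of the diagonal case. We find no new $n$ with an $n$-satisfactory coloring, and we do not prove that infinitely many $n$ lack one.

Section \ref{sec:mult} contains the elementary facts about multiplicative colorings. The proof of theorem \ref{thm:main}(1) occupies the next two sections. In section \ref{sec:small} we color the primes up to $n^{2/3}$ at random, and show that the sizes of the resulting classes have essentially the exponential moments of a Poisson variable. In section \ref{sec:large} we color the remaining primes one at a time, never overfilling a class. Section \ref{sec:many} deals with $r$ close to $n$, and section \ref{sec:questions} lists open problems.

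\section{Multiplicative colorings} \label{sec:mult}

\subsection{Reduction to a single set}

A multiplicative coloring $c$ is determined by its values at the primes, which may be chosen freely. The color $g$ appears in $a\cdot[n]$ as often as $g-c(a)$ appears in $[n]$. So to check that $c$ is $n$-balanced, it suffices to look at $[n]$.

The primes in $(n/2,n]$ divide no other member of $[n]$. As in \cite{BG}, we use them for a final correction.

\begin{lemma} \label{lem:complete}
Let $M$ be the set of members of $[n]$ with no prime factor larger than $n/2$. Suppose that a multiplicative coloring with values in $\Z/r\Z$ takes each value at most $n/r$ times on $M$. Then there is an $n$-balanced multiplicative coloring with values in $\Z/r\Z$.
\end{lemma}

\begin{proof}
Let $f(g)\le\lfloor n/r\rfloor$ be the number of members of $M$ of color $g$. Choose numbers $\tau(g)\in\{\lfloor n/r\rfloor,\lceil n/r\rceil\}$ with sum $n$. The set $[n]\sbs M$ consists of the primes in $(n/2,n]$, and has $\sum_g(\tau(g)-f(g))$ elements. Recolor these primes so that $\tau(g)-f(g)$ of them have color $g$. This does not affect $M$.
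\end{proof}

\subsection{Prime moduli}

Here is the general form of the example in \S\,\ref{subsec:example}. The choice of $-1$ as the color of $q$ is borrowed from the construction for $n=p^2-p$ in \cite{CCP}.

\begin{proposition} \label{prop:prime}
Let $q$ be prime, and define $c\colon\Z^+\to(\Z/q\Z)^*$ by $c(q^eb)=(-1)^eb\bmod q$ for $q\nmid b$. Then $c$ is multiplicative, and it is $n$-balanced for all $n<q^2$.
\end{proposition}

\begin{proof}
Multiplicativity is clear. Write $n=jq+s$ with $0\le j,s<q$. The members of $[n]$ prime to $q$ take every color $j$ times, and the colors $1,\dots,s$ once more. The numbers $q,2q,\dots,jq$ have colors $q-1,\dots,q-j$. The intervals $[1,s]$ and $[q-j,q-1]$ are either disjoint or together cover $[1,q-1]$. In the first case each color appears $j$ or $j+1$ times, and in the second $j+1$ or $j+2$ times.
\end{proof}

\section{The small primes} \label{sec:small}

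\subsection{Random colorings}

In this section and the next, $n$ is sufficiently large, $L=\log n$, and $R$ is an integer such that
\begin{equation} \label{eq:kappa}
400L^2\le\kappa\le800L^2,\qquad\text{where }\kappa=n/R.
\end{equation}
Choose $\varphi(p)\in\Z/R\Z$ uniformly and independently for the primes $p\le n$, and extend $\varphi$ by the rule $\varphi(ab)=\varphi(a)+\varphi(b)$. The \emph{classes} are the sets $F_g=\{m\in[n]:\varphi(m)=g\}$. An event holds \emph{with high probability} if its probability tends to 1 as $n\to\infty$, uniformly in $R$.

Let $v_p(m)$ be the exponent of $p$ in $m$, and let $t(m)=(v_p(m))_{p\le n}$. A subset of $[n]$ is \emph{independent} if the corresponding vectors $t(m)$ are linearly independent over $\mathbb Q$. The coordinates of $t(m)$ add up to at most $\log_2n<2L$.

\begin{lemma} \label{lem:prob}
An independent set of size $j$ is contained in a single class with probability at most $R\,(2L/R)^j$.
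\end{lemma}

\begin{proof}
The matrix whose rows are the $j$ exponent vectors has a nonsingular $j\times j$ submatrix $A$, and $|\det A|\le(2L)^j$ by Hadamard's inequality. Fix a color $g$ and the values of $\varphi$ at the primes that do not index columns of $A$. Containment in $F_g$ is now a system $A\mathbf u=\mathbf v$ over $\Z/R\Z$. By the Smith normal form, it has at most $|\det A|$ solutions among the $R^j$ vectors $\mathbf u$. Sum over $g$.
\end{proof}

\begin{lemma} \label{lem:injective}
With high probability, $\varphi$ is injective on the positive integers up to $n^{1/3}$. When this happens, any two distinct members $m,m'$ of a class satisfy
\begin{equation} \label{eq:gcd}
\frac{\max(m,m')}{\gcd(m,m')}>n^{1/3}.
\end{equation}
\end{lemma}

\begin{proof}
Given distinct $a,b\le n^{1/3}$, pick $p$ with $e=v_p(a)-v_p(b)\ne0$. Once the other primes are colored, at most $|e|\le2L$ values of $\varphi(p)$ give $\varphi(a)=\varphi(b)$. So injectivity fails with probability at most $2Ln^{2/3}/R=o(1)$. For \eqref{eq:gcd}, note that $m/\gcd(m,m')$ and $m'/\gcd(m,m')$ are distinct and have the same color.
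\end{proof}

\subsection{Shared prime factors}

Put $w=L^{40}$. Let $\sigma(m)$ be the product of the primes $p>w$ with $v_p(m)=1$, and say that $m\in[n]$ is \emph{irregular} if $\sigma(m)<n^{9/10}$.

\begin{lemma} \label{lem:irregular}
With high probability, no class contains an independent set of 4000 irregular numbers.
\end{lemma}

\begin{proof}
Let $\mathcal D$ be the set of positive integers $d$ with $v_p(d)\ne1$ for all $p>w$, and let $\eta=1/80$. Since $\sum_{p\le w}p^{-1+\eta}=O(w^\eta)=O(\sqrt L)$, we have
$$ \sum_{d\in\mathcal D}d^{-1+\eta}=\prod_{p\le w}(1-p^{-1+\eta})^{-1}\prod_{p>w}\bigl(1+O(p^{-2+2\eta})\bigr)=e^{O(\sqrt L)}. $$
If $m>n^{19/20}$ is irregular, then $m/\sigma(m)$ is a divisor of $m$ that lies in $\mathcal D$ and exceeds $n^{1/20}$. Hence the number of irregular $m$ is at most
$$ n^{19/20}+n\sum_{d\in\mathcal D,\ d>n^{1/20}}\frac1d\le n^{19/20}+n^{1-\eta/20}e^{O(\sqrt L)}\le n^{1-1/2000}. $$
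By lemma \ref{lem:prob} and \eqref{eq:kappa}, the probability in question is at most
$$ R\,\bigl(1600L^3n^{-1/2000}\bigr)^{4000}=o(1).\qedhere $$
\end{proof}

For $b\in B\subseteq[n]$, let $d_B(b)$ be the product of the primes $p>w$ that divide both $b$ and some other member of $B$. Let $D(B)=\prod_{b\in B}d_B(b)$.

\begin{lemma} \label{lem:overlap}
With high probability, $D(B)<n^8$ for every independent set $B$ contained in a class.
\end{lemma}

\begin{proof}
Suppose that there is a counterexample, and take one, $B$, that is minimal under inclusion. Deleting $b$ lowers the exponent of $p$ in $D(B)$ by at most 2 if $p\mid d_B(b)$, and does not change it otherwise. So $D(B)\le d_B(b)^2D(B\sbs\{b\})$. By minimality, $D(B)<n^{10}$, and each $d_B(b)$ is larger than 1 and hence than $w$. Writing $j=|B|$, we get $w^j\le D(B)<n^{10}$, so $j\le L$.

Call a sequence $(d_1,\dots,d_j)$ of squarefree integers larger than 1 \emph{admissible} if its product $D$ is at least $n^8$, and each prime factor of $D$ exceeds $w$ and divides at least two terms. The numbers $d_B(b)$ form such a sequence. Given an admissible sequence, at most $n^j/D$ sequences $(b_1,\dots,b_j)$ in $[n]$ have $d_i\mid b_i$ for all $i$. By lemma \ref{lem:prob}, the probability that one of them is independent and lies in a class is at most
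$$ \frac RD(2L\kappa)^j\le\frac RD\,L^{4j}=\frac RD\,w^{j/10}\le RD^{-9/10}\le Rn^{-6/5}D^{-3/4}. $$
For fixed $j\le L$, the sum of $D^{-3/4}$ over the admissible sequences is at most
$$ \prod_{p>w}\Bigl(1+\sum_{i\ge2}\binom jip^{-3i/4}\Bigr)\le\exp\Bigl(2j^2\sum_{p>w}p^{-3/2}\Bigr)=O(1), $$
where we used that $jp^{-3/4}\le1/2$. Summing over $j$, a counterexample exists with probability $O(LRn^{-6/5})=o(1)$.
\end{proof}

\subsection{The structure of the classes}

Say that $V\subseteq[n]$ is \emph{separated} if each $m\in V$ has a prime factor $p$ with $v_p(m)=1$ that divides no other member of $V$. Subsets of separated sets are separated. By coloring these private primes last, we see that
\begin{equation} \label{eq:separated}
\mathbb P(V\subseteq F_g)=R^{-|V|}
\end{equation}
for every separated $V$ and every $g$. The point of the preceding lemmas is that entire classes are almost separated.

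\begin{proposition} \label{prop:structure}
There is an absolute constant $E$ such that, with high probability, every class has a separated subset that omits at most $E$ of its members.
\end{proposition}

\begin{proof}
Assume the conclusions of lemmas \ref{lem:injective}, \ref{lem:irregular} and \ref{lem:overlap}. Let $F$ be a class and $B$ a maximal independent subset of $F$. Let $B'$ consist of the $b\in B$ that are not irregular and have $d_B(b)\le n^{1/5}$. Fewer than 4000 members of $B$ fail the first condition, and fewer than 40 fail the second.

For $b\in B'$, let $u(b)$ be the product of the prime factors of $\sigma(b)$ that divide no other member of $B$. Then $u(b)\ge\sigma(b)/d_B(b)\ge n^{7/10}$. In particular, $B'$ is separated.

Let $m\in F\sbs B$, and write $t(m)=\sum_{b\in B}e_bt(b)$ with rational $e_b$. Suppose that $e_b\ne0$ for some $b\in B'$. Every prime $p\mid u(b)$ then has $v_p(m)=e_b\ne0$, so $\gcd(m,b)\ge u(b)\ge n^{7/10}$. This contradicts \eqref{eq:gcd}. Therefore all the vectors $t(m)$ with $m\in F\sbs B'$ lie in the real span $W$ of the vectors $t(b)$, $b\in B\sbs B'$, and $\dim W\le4040$.

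Give $W$ the norm $\|\mathbf u\|=\sum_p|u_p|\log p$. Then $\|t(m)\|\le L$ and, by \eqref{eq:gcd}, $\|t(m)-t(m')\|>L/3$ for distinct $m,m'\in F\sbs B'$. The balls of radius $L/6$ around these points are disjoint and lie in a ball of radius $7L/6$. Comparing volumes, $|F\sbs B'|\le7^{4040}$.
\end{proof}

Let $S_0$ be the set of members of $[n]$ with no prime factor larger than $n^{2/3}$, and put
$$ \lambda=\frac1{10L},\qquad x=e^\lambda-1. $$

\begin{corollary} \label{cor:start}
There is a choice of $\varphi$ that is injective on the positive integers up to $n^{1/3}$ and satisfies
$$ \frac1R\sum_ge^{\lambda|F_g\cap S_0|}\le3\exp\Bigl(\frac{x|S_0|}R\Bigr). $$
\end{corollary}

\begin{proof}
Let $Z_g$ be the sum of $x^{|V|}$ over the separated sets $V\subseteq F_g\cap S_0$, including the empty set. By \eqref{eq:separated},
$$ \mathbb E Z_g\le(1+x/R)^{|S_0|}\le\exp(x|S_0|/R). $$
By Markov's inequality, with probability at least $1/2$ the average of the $Z_g$ is at most $2\exp(x|S_0|/R)$. Choose $\varphi$ for which this holds, together with the conclusions of lemma \ref{lem:injective} and proposition \ref{prop:structure}. Each $F_g\cap S_0$ has a separated subset omitting at most $E$ members. Summing over the subsets of that subset gives $Z_g\ge(1+x)^{|F_g\cap S_0|-E}$. Thus $e^{\lambda|F_g\cap S_0|}\le e^{\lambda E}Z_g$, and $e^{\lambda E}\le3/2$ for large $n$.
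\end{proof}

\section{The large primes} \label{sec:large}

\subsection{Adding one prime at a time}

Keep the colors that corollary \ref{cor:start} gives to the primes up to $n^{2/3}$, and discard the others. Each member of $[n]\sbs S_0$ is uniquely of the form $Pi$, where $P>n^{2/3}$ is prime and $i\le n/P<n^{1/3}$. Coloring $P$ therefore adds one number to each of $\lfloor n/P\rfloor$ different classes, and these classes form a translate of a set that is already fixed.

We choose the translates so as to control an exponential potential. This is the method of conditional expectations; a similar potential is used for linear hashing by Jaber, Kumar and Zuckerman \cite{JKZ}. Here we must at the same time avoid all the classes that are already full.

\begin{proposition} \label{prop:greedy}
Under \eqref{eq:kappa}, there is a multiplicative coloring with values in $\Z/R\Z$ that takes each value at most $k=\lfloor\kappa\rfloor$ times on the set $M$ of lemma \ref{lem:complete}.
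\end{proposition}

\begin{proof}
List the primes in $(n^{2/3},n/2]$ as $P_1<\dots<P_J$, and let $y_j=\lfloor n/P_j\rfloor\ge2$. Put $S_j=S_{j-1}\cup P_j\cdot[y_j]$, so that $S_J=M$. Once $P_1,\dots,P_j$ are colored, let $f_j(g)$ be the number of members of $S_j$ of color $g$, and let
$$ \Phi_j=\frac1R\sum_ge^{\lambda f_j(g)}. $$
We maintain the two conditions
\begin{gather}
f_j(g)\le k\quad\text{for all }g, \label{eq:cap}\\
\Phi_j\le3\exp\Bigl(\frac xR\bigl(|S_j|+j/10\bigr)\Bigr). \label{eq:potential}
\end{gather}

\vspace{1mm}
(1) \emph{Few classes are full.} Suppose that $0\le j<J$ and \eqref{eq:potential} holds. Write $y=y_{j+1}$ and $H=\sum_{i\le y/2}1/i$. Then $H\ge1$, and $H\ge\log\frac{y+1}2\ge\frac12\log y$. Let $\beta$ be the proportion of colors $g$ with $f_j(g)\ge k$. We claim that
\begin{equation} \label{eq:beta}
\beta\le4e^{-10H}\le\frac1{100y^2}.
\end{equation}

If $i\le y/2$ and $P$ is a prime in $(n/2i,n/i]$, then $P>n/y\ge P_{j+1}$, so $Pi\in[n]\sbs S_j$. Different pairs $(P,i)$ give different numbers. Since $n/i\ge n^{2/3}$, the prime number theorem provides at least $0.45\,n/(iL)$ primes $P$ for each $i$. Hence
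$$ |S_j|\le n\Bigl(1-\frac{0.45H}L\Bigr). $$
Also $j\le n/L$ and $x\le\lambda(1+\lambda)=\lambda(1+0.1/L)$. Using $H\ge1$ and $\lambda\kappa\ge40L$, we obtain
$$ \frac xR\bigl(|S_j|+j/10\bigr)\le\lambda\kappa\Bigl(1-\frac{0.45H-0.2}L\Bigr)\le\lambda\kappa\Bigl(1-\frac H{4L}\Bigr)\le\lambda\kappa-10H. $$
So $\beta\le e^{-\lambda k}\Phi_j\le3e^{\lambda}e^{-10H}\le4e^{-10H}$. Finally, $e^{-4H}\le y^{-2}$ and $4e^{-6H}\le4e^{-6}<1/100$. This proves \eqref{eq:beta}.

\vspace{1mm}
(2) \emph{The start.} For $j=0$, condition \eqref{eq:potential} is corollary \ref{cor:start}. By Bertrand's postulate $y_1\ge n^{1/3}/3$, so $H\ge L/7$. Now \eqref{eq:beta} gives $\beta\le4n^{-10/7}<1/R$. Thus $\beta=0$, and \eqref{eq:cap} holds as well.

\vspace{1mm}
(3) \emph{The inductive step.} Suppose that both conditions hold for some $j<J$, and let $y,\beta$ be as in (1). If $P_{j+1}$ receives the color $\gamma$, then $f_j$ increases by 1 at each of the $y$ distinct colors $\gamma+\varphi(i)$, $i\in[y]$. Hence $\Phi_{j+1}=\Phi_j+\Delta(\gamma)$, where
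$$ \Delta(\gamma)=\frac xR\sum_{i\in[y]}e^{\lambda f_j(\gamma+\varphi(i))}\ge0. $$
The average of $\Delta$ over all $\gamma$ is $xy\Phi_j/R$.

Call $\gamma$ \emph{allowed} if $f_j(\gamma+\varphi(i))<k$ for all $i\in[y]$. By \eqref{eq:beta}, the proportion of allowed $\gamma$ is at least $1-y\beta\ge1-1/(100y)$. Therefore some allowed $\gamma$ has
$$ \Delta(\gamma)\le\frac{xy\Phi_j}{R\,(1-1/(100y))}\le\frac xR\Bigl(y+\frac1{10}\Bigr)\Phi_j. $$
Give $P_{j+1}$ this color. Condition \eqref{eq:cap} persists because $\gamma$ is allowed. Condition \eqref{eq:potential} persists because $|S_{j+1}|=|S_j|+y$ and $1+u\le e^u$.

After $J$ steps, color the primes larger than $n/2$ arbitrarily.
\end{proof}

\subsection{Balanced colorings}

\begin{theorem} \label{thm:balanced}
If $n$ is sufficiently large and $1\le r\le n/(400\log^2n)$, there is an $n$-balanced multiplicative coloring with values in $\Z/r\Z$.
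\end{theorem}

\begin{proof}
Let $R$ be the largest multiple of $r$ not exceeding $n/(400L^2)$. Then \eqref{eq:kappa} holds. Reduce the coloring of proposition \ref{prop:greedy} modulo $r$. Each color now appears at most $(R/r)\lfloor n/R\rfloor\le n/r$ times on $M$, and lemma \ref{lem:complete} applies.
\end{proof}

For odd $r$ these colorings come from power residues, as do the strong representatives of \cite{CCP}.

\begin{corollary} \label{cor:residues}
Let $n,r$ be as in theorem \ref{thm:balanced}, with $r>1$ odd. There are infinitely many primes $q=kr+1>n$ such that each of the $r$ nonzero $k^{\mathrm{th}}$ power residues modulo $q$ appears $\lfloor n/r\rfloor$ or $\lceil n/r\rceil$ times among $1^k,\dots,n^k$.
\end{corollary}

\begin{proof}
A theorem of Mills \cite[theorem 3]{Mills} states that, for odd $r$, any assignment of $r^{\mathrm{th}}$ roots of unity to finitely many primes is realized by a character of order $r$ modulo $q$, for infinitely many primes $q\equiv1\pmod r$. Apply it to the values $e^{2\pi i\varphi(p)/r}$, $p\le n$, where $\varphi$ is given by theorem \ref{thm:balanced}. A character of order $r$ modulo $q=kr+1$ has the same kernel as $m\mapsto m^k$.
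\end{proof}

\section{Many colors} \label{sec:many}

\subsection{Imbalance two}

When $r$ is close to $n$, we start from proposition \ref{prop:prime} with slightly too many colors. We then cut the surplus classes into pieces so thin that each can be added to one of the other colors.

\begin{theorem} \label{thm:two}
If $n$ is sufficiently large and $1\le r\le n$, there is an $r$-coloring of $\Z^+$ whose $n$-imbalance is at most 2.
\end{theorem}

\begin{proof}
Let $L=\log n$. By theorem \ref{thm:balanced} we may assume that $r>n/(400L^2)$. The prime number theorem with its classical error term \cite[chapter 18]{Dav} gives a prime $q$ with $r<q\le r+r/L^5$. As $q^2>n$, the coloring $c$ of proposition \ref{prop:prime} is $n$-balanced. Say that each of its $q-1$ colors appears $k$ or $k+1$ times in each $a\cdot[n]$.

Choose a prime $\ell\in(400L^2,800L^2]$, so that $\ell\ne q$ and $q\ell>n$. Let $J=\lceil2L\rceil$, and define
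$$ \psi(m)=\bigl(v_q(m)\bmod2,\ \ v_\ell(m)\bmod J,\ \ m\ell^{-v_\ell(m)}\bmod\ell\bigr). $$
This is a multiplicative coloring with values in a group of order $2J(\ell-1)\le L^4$.

We check that the pair $(c,\psi)$ is injective on $[n]$. Suppose that it agrees at $m,m'\in[n]$. On $[n]$ we have $v_q<2$ and $v_\ell<J$, so $v_q(m)=v_q(m')$ and $v_\ell(m)=v_\ell(m')=e$, say. If $q\mid m$, then $m/q$ and $m'/q$ are smaller than $q$ and congruent modulo $q$, so they are equal. Otherwise $m/\ell^e$ and $m'/\ell^e$ are congruent modulo both $q$ and $\ell$, and they are equal because $q\ell>n$. Being multiplicative, $(c,\psi)$ is then injective on every $a\cdot[n]$.

Fix a set $A$ of $r$ of the colors of $c$. There are at most $(q-1-r)L^4\le r$ pairs consisting of a color of $c$ outside $A$ and a color of $\psi$. Let $\iota$ be an injection of these pairs into $A$, and set
$$ c'(m)=\begin{cases}c(m)&\text{if }c(m)\in A,\\ \iota(c(m),\psi(m))&\text{otherwise.}\end{cases} $$
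In each $a\cdot[n]$, a color in $A$ keeps its $k$ or $k+1$ occurrences and gains at most one more.
\end{proof}

\subsection{Exactly $n$ colors} \label{subsec:missing}

We use the following theorem of Jia \cite{Jia}: for any small $\varepsilon>0$ and any fixed $B$, all but $O(X\log^{-B}X)$ integers $u\in(X,2X)$ are such that $[u,u+u^{1/20+\varepsilon}]$ contains a prime. The passage from almost all intervals to all intervals at the cost of one more prime factor is a known device; see for instance \cite{MT}.

\begin{proof}[Proof of theorem \ref{thm:missing}]
We may assume that $\varepsilon$ is small. Put $X=n^{20/39}$ and $Y=n^{1/39+\varepsilon}$. For each prime $p\in[n^{19/39},2n^{19/39}]$, consider the interval
$$ I_p=[\,n/p-Y,\ n/p-Y+n^{1/39}/4\,]\subseteq(X/4,X). $$
The points $n/p$ are at least $n^{1/39}/2$ apart, so these intervals are disjoint. Together they contain $\gg X/\log X$ integers. By Jia's theorem with $B=2$, there are $p$, an integer $u\in I_p$, and a prime $p'\in[u,u+u^{1/20+\varepsilon}]$.

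Since $u^{1/20+\varepsilon}\le Y/2$ and $n^{1/39}/4\le Y/2$, we have $n/p-Y\le p'\le n/p$. In particular $p'>p$, and $q=pp'$ satisfies $n-2n^{20/39+\varepsilon}\le q\le n$.

Color each positive integer by removing from it all factors $p$ and $p'$ and reducing what is left modulo $q$. This coloring is multiplicative, with values in $(\Z/q\Z)^*$. Since $q\le n$, all its colors appear in $[n]$, and so in every $a\cdot[n]$. Their number is
$$ (p-1)(p'-1)\ge n-3n^{20/39+\varepsilon}. $$
Split the classes arbitrarily to reach $n$ colors. Applying the argument with $\varepsilon/2$ in place of $\varepsilon$ removes the factor 3.
\end{proof}

\section{Open questions} \label{sec:questions}

The first question is the natural form of the original problem after \cite{WW}. For cyclic groups a version of it is raised in \cite{BM}.

\begin{question} \label{q:classify}
For large $n$, does an $n$-satisfactory coloring exist only if $n+1$ is prime, $2n+1$ is prime, or $n=p^2-p$ with $p$ prime? Are there at least infinitely many $n$ for which none exists?
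\end{question}

A positive answer to the second part would show that the constant 2 in theorem \ref{thm:main}(3) is needed for arbitrarily large $n$.

\begin{question} \label{q:threshold}
Can $\log^2n$ in theorem \ref{thm:main}(1) be replaced with a function of smaller order?
\end{question}

The following heuristic, which we have not made into a proof, suggests that this would require an algebraic construction. Random colors at the small primes produce classes whose sizes fluctuate by about $\sqrt{n/r}$. The primes that are within a bounded factor of $n$, which can be placed almost at will, supply about $n/(r\log n)$ numbers per class. These two quantities are comparable precisely when $n/r$ has order $\log^2n$.

\begin{question}
Does theorem \ref{thm:main}(3) hold for all $n$? Does theorem \ref{thm:main}(2) remain true when $2r+1$, rather than $r+1$, is prime?
\end{question}

\end{document}
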